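\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\Xbar}{\overline X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
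\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}

\title{Brauer groups of affine Ch\^atelet surfaces in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine $\Br X/\Br_0X$ for the affine surface $X\colon x^2-ay^2=cP(t)$ over a number field, for every separable polynomial $P$. This completes a classification that Berg began for irreducible quartics and for dihedral polynomials. When $X$ has a rational point, each class of order $N$ is represented by a division algebra of degree $N$.

We then ask whether the generators in the dihedral case are cyclic algebras over the function field of $X$. If $4\mid\deg P$ and neither the discriminant $\Delta$ of $P$ nor $c\Delta$ is a norm from $k(\sqrt a)$, we prove that they are not. For quartic surfaces with $c=1$ and a rational point, this condition is also necessary. Finally, we construct failures of the integral Hasse principle that are explained by these non-cyclic algebras and by no class of smaller order.
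\end{abstract}
\maketitle

\section{Introduction}

An integral point on a scheme $\calX/\Z$ gives a real point and a $\Z_p$-point for every prime $p$. The \textbf{integral Hasse principle} asserts the converse. Manin \cite{Man71} used the Brauer group to account for failures of the analogous principle for rational points, and Colliot-Th\'el\`ene and Xu \cite{CTX09} carried his obstruction over to integral points. To apply it, one must know the group $\Br X/\Br_0X$ of the generic fiber $X$, and algebras that represent its elements.

We study these two questions for the \textbf{affine Ch\^atelet surfaces}
\begin{equation}\label{eq:X}
X\colon\quad x^2-ay^2=cP(t)
\end{equation}
over a number field $k$. Here $a,c\in k^\times$, the extension $L=k(\sqrt a)$ is quadratic, and $P\in k[t]$ is monic and separable of degree $n\ge1$.

The smooth projective models of these surfaces have Brauer groups generated, modulo constants, by quaternion algebras. For $n\le4$ their rational points are governed by the Brauer--Manin obstruction \cite{CTSSD87}. The corresponding problem for integral points was raised by Colliot-Th\'el\`ene and Harari \cite{CTH16}. Under Schinzel's hypothesis and conditions at the real places, it has been treated by Mitankin \cite{Mit18} and by Cao, Wei and Xu \cite{CWX18}. Their arguments do not compute $\Br X$.

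The closest earlier work is that of Berg \cite{Ber17}, who enumerated the groups $\Br X/\Br_0X$ for irreducible quartics. She also showed that the group is $\Z/n\Z$ in what we shall call the \textbf{dihedral case}: $P$ is irreducible of degree $n\ge3$, its splitting field $K$ contains $L$, the group $\Gal(K/k)$ is dihedral of order $2n$, and $\Gal(K/L)$ is cyclic. Our first result removes all restrictions on the degree, the factorization and the Galois group.

Call a Galois extension $M/k$ containing $L$ \textbf{$L$-dihedral} if every element of $\Gal(M/k)$ outside $\Gal(M/L)$ has order $2$. These elements are the \textbf{reflections}. They act on $\Gal(M/L)$ by inversion, so this group is abelian. A compositum of $L$-dihedral extensions is $L$-dihedral. Hence there is a largest $L$-dihedral extension $\Omega$ contained in $L(e)$ for every root $e$ of $P$. Put
\[
B=\Gal(\Omega/L).
\]
Choose one root $\theta_i$ of each irreducible factor of $P$, for $1\le i\le r$. Number them so that $L\not\subset k(\theta_i)$ exactly when $i\le s$. For $i\le s$, the image of $\Gal(\overline k/k(\theta_i))$ in $\Gal(\Omega/k)$ is generated by one reflection $h_i$.

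\begin{theorem}\label{thm:group}
For every surface \eqref{eq:X},
\[
\Br X/\Br_0X\cong\bigl\{(\varphi,w_2,\dots,w_s)\ :\ \varphi\in\Hom(B,\Q/\Z),\ w_i\in\Q/\Z,\ 2w_i=\varphi(h_ih_1)\bigr\}.
\]
If $s\le1$, and in particular if $P$ is irreducible, this group is $\Hom(B,\Q/\Z)$.
\end{theorem}

The group has order $2^{\max(s-1,0)}[\Omega:L]$. For irreducible $P$ the order divides $n$, and every abelian group of order $n$ occurs over $\Q$ (Example \ref{ex:all}). The classes have representatives of the least possible degree; see Proposition \ref{prop:explicit} for explicit cocycles.

\begin{theorem}\label{thm:index}
Suppose that $X(k)\ne\emptyset$. Every element of order $N$ in $\Br X/\Br_0X$ is represented by a division algebra of degree $N$ over $k(X)$ that is split by an extension of $k$ of degree $N$.
\end{theorem}

By a \textbf{generator} we mean an element of $\Br X$ whose image generates $\Br X/\Br_0X$. In \cite[Theorems 1.1 and 1.2]{Ber17}, the generators in the dihedral case are described as non-cyclic. The discussion in \cite[\S3.2]{Ber17} concerns cyclic extensions of the ground field, and leaves open whether a cyclic extension of $k(X)$ can split a generator. The answer turns out to depend on more than the Galois group.

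\begin{theorem}\label{thm:cyclic}
Suppose that we are in the dihedral case and that $4\mid n$. Let $\Delta$ be the discriminant of $P$, and let $m$ be the largest power of $2$ dividing $n$.
\begin{enumerate}
\item If neither $\Delta$ nor $c\Delta$ is a norm from $L$, then no generator is represented by a cyclic algebra of degree $n$ over $k(X)$.
\item Suppose in addition that $\mu_m\not\subset L$ and that $L(\sqrt\Delta)$ lies in no cyclic extension of $L$ of degree $2m$. Then no generator is represented by a cyclic algebra of any degree.
\item If $n=4$, $X(k)\neq\emptyset$ and $\Delta$ is a norm from $L$, then some generator is represented by a cyclic algebra of degree $4$.
\end{enumerate}
\end{theorem}

Part (2) applies over $\Q$ in every degree divisible by $4$ (Example \ref{ex:never}). The theorem leads to exact criteria for monic quartics and for the surfaces studied in \cite[\S5]{Ber17}.

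\begin{cor}\label{cor:iff}
\leavevmode
\begin{enumerate}
\item In the dihedral case with $n=4$, $c=1$ and $X(k)\ne\emptyset$, some generator is cyclic of degree $4$ if and only if $\Delta$ is a sum of two squares in $k$.
\item Let $b$ be a positive integer that is not a square. The surface $x^2+y^2+t^4=b$ over $\Q$ has a generator that is cyclic of degree $4$ if and only if $b$ is a sum of two squares.
\end{enumerate}
\end{cor}

We do not settle cyclicity in all cases. For dihedral quartic surfaces with a rational point, one case remains open: $c\Delta$ is a norm and $\Delta$ is not. We resolve it only for the family in Corollary \ref{cor:iff}(2). For other degrees see Remark \ref{rmk:odd}.

We end with two consequences for integral points.

\begin{prop}\label{prop:arith}
\leavevmode
\begin{enumerate}
\item Let $F\in\Z[t]$ be irreducible over $\Q$. There is no Brauer--Manin obstruction to integral points on $x^2+y^2=F(t)$.
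\item Let $n\ge3$ be a power of a prime $\ell$. There is a scheme $\calX\colon x^2-ay^2=F(t)$ over $\Z$, in the dihedral case of degree $n$, with the following properties. It has points over $\Q$ and over every $\Z_p$, and $X(\R)$ is connected and unbounded. Every generator obstructs integral points, while the subgroup $\ell\Br X+\Br_0X$ does not. If $\ell=2$, no generator is cyclic of degree $n$.
\end{enumerate}
\end{prop}

Part (1) extends Berg's computations for particular surfaces $x^2+y^2+t^4=b$ \cite[\S5]{Ber17} to all positive non-square $b$. The integral Hasse principle itself for such equations is proved in \cite{Mit18}, under Schinzel's hypothesis and an unboundedness condition.

\subsection{Strategy and Outline}
In \S\ref{sec:enum} we describe Brauer classes by placing the roots of $P$ on the circle $\Q/\Z$ so that the Galois group acts by rotations and reflections. This gives Theorem \ref{thm:group}. In \S\ref{sec:explicit} we find splitting fields by cutting the circle at a suitable point, and we write down crossed products.

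In \S\ref{sec:cyclic} we prove Theorem \ref{thm:cyclic}. The norm conditions force a cyclic splitting field to ramify along the conic $t=\infty$ of a compactification. We exclude this by a residue computation when $\mu_m\not\subset L$, and by an intersection number when $\mu_m\subset L$. The idea of exploiting a residue character that does not extend to a larger cyclic extension is familiar from Brussel's work \cite{Bru95}. Non-cyclic algebras of degree $4$ with a radical maximal subfield, like those in Corollary \ref{cor:iff}(2), were first constructed by Albert \cite{Alb38} over function fields in three variables.

In \S\ref{sec:examples} we give examples and prove Corollary \ref{cor:iff} and Proposition \ref{prop:arith}.

\subsection{Terminology}
We write $G_F$ for the absolute Galois group of a field $F$, and put $\Xbar=X_{\overline k}$ and $\Br_0X=\operatorname{im}(\Br k\to\Br X)$. Let $\chi\colon G_k\to\{\pm1\}$ be the character of $L/k$, let $R$ be the set of roots of $P$, and put
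\[
u=x+\sqrt a\,y,\qquad \bar u=x-\sqrt a\,y.
\]

A \textbf{character} of $F$ is an element $\Phi\in H^1(F,\Q/\Z)$. For $f\in F^\times$, we write $(\Phi,f)\in\Br F$ for the class of the associated cyclic algebra. We write $(f)$ for the character of $F(\sqrt f)/F$, and $(f,f')$ for the quaternion class. A class is \textbf{cyclic of degree $d$} if it equals $(\Phi,f)$ with $\Phi$ of order $d$. Equivalently, it is split by a cyclic extension of degree $d$.

We use residues and purity as in \cite{CTS21,GS17}, together with two standard facts in characteristic $0$.
\begin{itemize}
\item Every class in $\Br\kappa((\pi))$ is uniquely $\alpha+(\phi,\pi)$, where $\alpha\in\Br\kappa$ and the \textbf{residue} $\phi$ is a character of $\kappa$. Every character of $\kappa((\pi))$ is the sum of a character of $\kappa$ and a character of $\kappa((\pi^{1/d}))/\kappa((\pi))$, for some $d$ with $\mu_d\subset\kappa$.
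\item Let $F_1=F(\sqrt\Delta)$ be a quadratic extension and $\xi\in F_1^\times$. Then $F_1(\sqrt\xi)/F$ is cyclic of degree $4$ if and only if $N_{F_1/F}(\xi)\in\Delta F^{\times2}$. Such a $\xi$ exists if and only if $(-1,\Delta)=0$.
\end{itemize}

For a model $\calX/\Z$ and $\mathbf x=(x_p)\in X(\R)\times\prod_p\calX(\Z_p)$, put $\langle\calA,\mathbf x\rangle=\sum_{p\le\infty}\inv_p\calA(x_p)$. A subset of $\Br X$ \textbf{obstructs integral points} if this product is nonempty and contains no point orthogonal to the subset.

\section{Enumeration of Brauer groups}\label{sec:enum}

\subsection{Geometry of $\Xbar$}
The following description is contained in \cite[\S2]{Ber17}. We recall the short proof. For $e\in R$, let $D_e=\{t=e,\ u=0\}$ and $\bar D_e=\{t=e,\ \bar u=0\}$.

\begin{lemma}\label{lem:pic}
The group $\Pic\Xbar$ is generated by the classes $[D_e]$, with the single relation $\sum_e[D_e]=0$, and $\sigma[D_e]=\chi(\sigma)[D_{\sigma e}]$ for $\sigma\in G_k$. For finite extensions $k'/k$ there are isomorphisms
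\[
\Br X_{k'}/\Br_0X_{k'}\cong H^1(k',\Pic\Xbar),
\]
compatible with restriction.
\end{lemma}

\begin{proof}
The functions $(u,t)$ identify $\{u\ne0\}\subset X_L$ with $\G_m\times\A^1$. Moreover,
\[
\divv u=\sum_eD_e,\qquad \divv(t-e)=D_e+\bar D_e.
\]
This gives the description of $\Pic\Xbar$, and shows that the units on $\Xbar$ are constant. The group $\Br\Xbar$ embeds in $\Br(\G_m\times\A^1)_{\overline k}=0$. Since $H^3(k',\overline k^\times)=0$ for a number field, the Hochschild--Serre spectral sequence gives the isomorphism.
\end{proof}

\subsection{Galois Module Structure}
A \textbf{labelling} is a map $w\colon R\to\Q/\Z$ for which there is a function $\varphi_w\colon G_k\to\Q/\Z$ with
\begin{equation}\label{eq:label}
w(\sigma e)=\chi(\sigma)w(e)+\varphi_w(\sigma)\qquad(\sigma\in G_k,\ e\in R).
\end{equation}
This says exactly that $\sum_ew(e)[D_e]$ is a Galois invariant element of $\Pic\Xbar\otimes\Q/\Z$. Let $[w]\in H^1(k,\Pic\Xbar)$ be its image under the connecting map of
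\[
0\to\Pic\Xbar\to\Pic\Xbar\otimes\Q\to\Pic\Xbar\otimes\Q/\Z\to0.
\]

\begin{lemma}\label{lem:label}
Every class in $H^1(k,\Pic\Xbar)$ has the form $[w]$. The class $[w]$ vanishes over a finite extension $k'/k$ if and only if, after adding a constant, $w$ lifts to a map $\tilde w\colon R\to\Q$ with
\begin{equation}\label{eq:lift}
\tilde w(\sigma e)=\chi(\sigma)\tilde w(e)\qquad(\sigma\in G_{k'},\ e\in R).
\end{equation}
\end{lemma}

\begin{proof}
Galois cohomology with coefficients in a $\Q$-vector space vanishes in positive degrees. So the connecting map is onto, and its kernel over $k'$ is the image of $(\Pic\Xbar\otimes\Q)^{G_{k'}}$. For the same reason, an invariant element of $\Pic\Xbar\otimes\Q=\Q^R(\chi)/\Q(\chi)$ lifts to an invariant element of $\Q^R(\chi)$. These are the maps satisfying \eqref{eq:lift}.
\end{proof}

By \eqref{eq:label}, the formula
\[
\sigma*z=\chi(\sigma)z+\varphi_w(\sigma)
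\]
defines an action of $G_k$ on $\Q/\Z$ for which $w$ is equivariant. Let $K_w$ be the fixed field of its kernel. Elements outside $G_L$ act as involutions, so $K_w$ is $L$-dihedral. Each $G_{L(e)}$ acts by translations with a fixed point, hence trivially. Therefore $K_w\subset\Omega$.

\subsection{Brauer Groups}

\begin{proof}[Proof of Theorem \ref{thm:group}]
A labelling amounts to an action $*$ of $\Gal(\Omega/k)$ of the above form, together with points $w_i=w(\theta_i)$ fixed by $G_{k(\theta_i)}$. For $i>s$ there is no condition on $w_i$. For $i\le s$ the condition is $h_i*w_i=w_i$.

Fix a reflection $h$. The actions with $h*0=0$ correspond bijectively to the characters $\varphi$ of $B$, by the rules
\[
\tau*z=z+\varphi(\tau),\qquad \tau h*z=-z+\varphi(\tau)\qquad(\tau\in B).
\]

Suppose that $s\ge1$, and take $h=h_1$. Adding a constant to $w$, we normalize it by $w_1=0$. Then $h_1*0=0$, and $h_i*w_i=w_i$ becomes $2w_i=\varphi(h_ih_1)$. Labellings modulo constants are thus the tuples $(\varphi,w_2,\dots,w_r)$ satisfying these equations for $2\le i\le s$.

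A map $\tilde w$ satisfying \eqref{eq:lift} over $k$ vanishes at $\theta_1,\dots,\theta_s$, and takes arbitrary values at $\theta_{s+1},\dots,\theta_r$. By Lemma \ref{lem:label}, the kernel of $w\mapsto[w]$ therefore consists of the tuples with $\varphi=0$ and $w_2=\dots=w_s=0$. With Lemma \ref{lem:pic}, this proves the theorem for $s\ge1$.

If $s=0$, the map $w\mapsto\varphi_w|_B$ is onto $\Hom(B,\Q/\Z)$, and it vanishes when $[w]=0$. Conversely, suppose that $\varphi_w|_B=0$. Adding a constant $z$ to $w$ adds $2z$ to $\varphi_w(h)$, so we may assume that $\varphi_w=0$. Arbitrary lifts of the $w_i$ to $\Q$ then extend to a lift satisfying \eqref{eq:lift}. Thus $[w]=0$.
\end{proof}

For comparison with \cite[Theorem 2.7]{Ber17}, we list the outcome in degree $4$.

\begin{cor}\label{cor:quartic}
Let $P$ be an irreducible quartic with root field $E$, splitting field $K$ and Galois group $G$. If $L\subset E$, then $\Br X/\Br_0X$ is $\Z/2\Z$ for $G\cong(\Z/2\Z)^2$, and is $0$ otherwise. If $L\not\subset E$, then
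\[
\Br X/\Br_0X\cong
\begin{cases}
\Z/4\Z&\text{in the dihedral case},\\
\Z/2\Z&\text{in all other cases with }G\cong D_4\text{ or }\Z/4\Z,\\
(\Z/2\Z)^2&\text{if }G\cong(\Z/2\Z)^2,\\
0&\text{if }G\cong A_4\text{ or }S_4.
\end{cases}
\]
\end{cor}

\begin{proof}
If $L\subset E$, then $\Omega=E$ when $E$ is biquadratic, and $\Omega=L$ otherwise. If $L\not\subset E$, then $\#B$ divides $4$. Taking fixed fields of $h_1$ matches the quadratic subextensions of $\Omega/L$ with those of $E/k$. Finally, $B$ is cyclic of order $4$ exactly when $LE/k$ is dihedral of degree $8$ and cyclic over $L$, and then $LE=K$.
\end{proof}

\begin{remark}
Reducible polynomials also give classes of higher order. Let $k(\sqrt a,\sqrt b)$ be biquadratic and $P=(t^2-b)(t^2-ab)$. Then $\Omega=k(\sqrt a,\sqrt b)$ and $h_1\ne h_2$, so the group is $\Z/4\Z$. This example and Corollary \ref{cor:quartic} correct the statements on reducible $P$ and on the case $L\not\subset K$ in \cite[Remark 2.8]{Ber17}.
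\end{remark}

We shall also need the restriction of a class to $L$.

\begin{lemma}\label{lem:overL}
Let $\calA\in\Br X$. There are a unique $\beta\in\Br L$ and a unique character $\psi_\calA$ of $L$ with
\[
\calA_L=\beta+(\psi_\calA,u).
\]
The character $\psi_\calA$ vanishes on every $G_{L(e)}$, and its conjugate under $\Gal(L/k)$ is $-\psi_\calA$. If $P$ is irreducible, then $\calA\mapsto\psi_\calA$ is injective on $\Br X/\Br_0X$.
\end{lemma}

\begin{proof}
Every Brauer class on $(\G_m\times\A^1)_L$ has a unique expression of this form. The residue along $D_e$ is the restriction of $\psi_\calA$ to $L(e)$, so this restriction vanishes. Galois invariance gives $\calA_L=\bar\beta+(\bar\psi_\calA,cP(t)/u)$. Taking residues at the place $u=0$ of $L(t)(u)$ gives $\bar\psi_\calA=-\psi_\calA$.

If $\psi_\calA=0$, then the class $[w]$ of $\calA$ vanishes over $L$, so $\varphi_w|_B=0$ by Lemma \ref{lem:label}. For irreducible $P$ this implies $[w]=0$.
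\end{proof}

\section{Explicit representatives of Brauer classes}\label{sec:explicit}

\subsection{Splitting Fields}
By the proof of Theorem \ref{thm:group}, each class is represented by a labelling $w$ with $w(\theta_1)=0$, with $w(\theta_i)=0$ for $i>s$, and with $0$ fixed by a reflection $h$. We call such a labelling \textbf{reduced}. Let $d$ be the order of $\varphi_w|_B$. Then $\Gal(K_w/k)$ has order $2d$, and is generated by $h$ and an element $g$, where
\[
g*z=z+\tfrac1d,\qquad h*z=-z.
\]
Every value of $w$ is fixed by some reflection, so it lies in $\frac1{2d}\Z/\Z$.

\begin{lemma}\label{lem:split}
Let $w$ be reduced. The class $[w]$ vanishes over $K_w$. If $dw\neq0$, it has order $2d$. If $dw=0$, it has order $d$ and vanishes over the fixed field $K_w^{\langle gh\rangle}$, which has degree $d$.
\end{lemma}

\begin{proof}
The orders follow from Theorem \ref{thm:group}. The lift of $w$ to $[0,1)$ satisfies \eqref{eq:lift} over $K_w$.

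Suppose that $dw=0$. Then $z_0=1/(2d)$ is not a value of $w$, and it is fixed by $gh$. Put $k'=K_w^{\langle gh\rangle}$. The map $w'=w-z_0+\frac12$ satisfies $w'(\sigma e)=\chi(\sigma)w'(e)$ for $\sigma\in G_{k'}$, and it omits the value $\frac12$. Its lift to the interval $(-\frac12,\frac12)$ satisfies \eqref{eq:lift} over $k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Fix $x_0\in X(k)$, and represent the class by $\calA\in\Br X$ with $\calA(x_0)=0$. Then $\calA$ has order $N$ in $\Br X\subset\Br k(X)$. By Lemma \ref{lem:split}, it becomes constant over an extension $k'/k$ of degree $N$. Evaluation at $x_0$ shows that the constant is zero. The index of $\calA$ thus divides $N$. It is also a multiple of the order $N$.
\end{proof}

\begin{remark}
If $[w]$ vanishes over a cyclic extension $M/k$, then $K_w\subset LM$ is abelian over $k$, so $d\le2$. For irreducible $P$, a class of order greater than $2$ is therefore never of the form $(\Phi,f)$ with $\Phi$ a character of $k$. In \S\ref{sec:cyclic} we allow all characters of $k(X)$.
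\end{remark}

\subsection{Crossed Products}
The next formula uses the presentation of dihedral cocycles by triples from \cite{KT04}, and extends \cite[Theorem 3.12]{Ber17}.

Let $x_0\in X(k)$ have coordinates $(u,t)=(u_0,t_0)$ with $P(t_0)\ne0$. For a reduced labelling $w$ and $j\in\Z/2d\Z$, put
\[
v=\frac u{u_0},\qquad S_j=\prod_{w(e)=j/2d}\frac{t-e}{t_0-e}\in K_w[t].
\]
Then $gS_j=S_{j+2}$, $hS_j=S_{-j}$ and $v\bar v=\prod_jS_j$.

\begin{prop}\label{prop:explicit}
Let $\tilde g,\tilde h$ act on $K_w(X)$ by conjugation as $g,h$. The relations
\[
\tilde g^{\,d}=v,\qquad \tilde h^2=S_0^{-1},\qquad(\tilde g\tilde h)^2=S_1
\]
define a crossed product algebra over $k(X)$. Its class lies in $\Br X$, vanishes at $x_0$, and represents $[w]$, up to the sign convention in Lemma \ref{lem:pic}.
\end{prop}

\begin{proof}
Consider the group generated by $K_w(X)^\times$ and $\tilde g$, with $\tilde g^{\,d}=v$. It has an automorphism $\iota$ that extends $h$ and sends $\tilde g$ to $\tilde g^{-1}S_0S_1$, because $(\tilde g^{-1}S_0S_1)^d=\bar v$. This automorphism fixes $S_0$, and $\iota^2$ is conjugation by $S_0^{-1}$. We may therefore adjoin $\tilde h$, acting as $\iota$. We obtain an extension $\mathcal E$ of $\Gal(K_w/k)$ by $K_w(X)^\times$ with the stated relations.

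Suppose that $\divv$ extends to a crossed homomorphism $\delta\colon\mathcal E\to\Div X_{K_w}$. Then the class of $\mathcal E$ lies in $\Br X$, and the induced cocycle in $\Pic X_{K_w}$ is its image under the Hochschild--Serre map; see \cite{KT08} and \cite[\S3.3]{Ber17}. Put $\calD_j=\sum_{w(e)=j/2d}D_e$, and set
\[
\delta(\tilde g)=\calD_1+\calD_2,\qquad\delta(\tilde h)=-\calD_0.
\]
Then $\delta(\tilde g\tilde h)=\calD_1$. The three relations are respected, since
\[
\sum_j\calD_j=\divv v,\qquad\calD_0+h\calD_0=\divv S_0,\qquad\calD_1+gh\calD_1=\divv S_1.
\]
For the lift $\tilde w=\sum_{j=1}^{2d}\frac j{2d}[\calD_j]$ of $w$, we have $g\tilde w-\tilde w=[\calD_1]+[\calD_2]$ and $h\tilde w-\tilde w=-[\calD_0]$. The induced cocycle thus represents $[w]$. At $x_0$ the functions $v,S_0,S_1$ take the value $1$, so the algebra splits there.
\end{proof}

\section{Cyclic algebras}\label{sec:cyclic}

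Throughout this section we are in the dihedral case, with $4\mid n$.

\subsection{Residues at Infinity}
A root field of $P$ has index $2$ in $K$ and is not Galois over $k$, so it is the fixed field of a reflection. Hence $\Omega=L(e)=K$. Let $\calA$ be a generator. By Theorem \ref{thm:group} and Lemma \ref{lem:overL}, $\psi=\psi_\calA$ is a faithful character of $\Gal(K/L)$.

Choose a reduced labelling for $\calA$, with $g,h$ as in \S\ref{sec:explicit}. It identifies $R$ with $\frac1n\Z/\Z$. The element $g$ is an $n$-cycle, so it is odd. The element $gh$ is a product of $n/2$ transpositions, so it is even. Thus $L(\sqrt\Delta)$ is the quadratic subextension of $K/L$, and $K^{\langle gh\rangle}$ contains $\sqrt\Delta$ but not $\sqrt{a\Delta}$.

\begin{lemma}\label{lem:symbol}
Put $k_1=k(\sqrt\Delta)$, and write $K^{\langle g^4,gh\rangle}=k_1(\sqrt\epsilon)$. Then $N_{k_1/k}(\epsilon)\in a\Delta k^{\times2}$. Consequently $(a,\Delta)=(-1,\Delta)$ in $\Br k$.
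\end{lemma}

\begin{proof}
We have $g^2\sqrt\epsilon=-\sqrt\epsilon$ and $gh\sqrt\epsilon=\sqrt\epsilon$. It follows that $g$ and $gh$ both negate $\sqrt\epsilon\cdot g\sqrt\epsilon$. They also both negate $\sqrt{a\Delta}$. This gives the first claim. Hence $(a\Delta,\Delta)=0$, which gives the second.
\end{proof}

Let $Y$ be the smooth projective conic bundle obtained by gluing
\[
u\bar u=cP(t)z^2\qquad\text{and}\qquad u'\bar u'=c\pi^nP(1/\pi)z^2,
\]
where $\pi=1/t$ and $u'=\pi^{n/2}u$. Its fiber $C$ at $\pi=0$ is the conic with Brauer class $(a,c)$. Put $\kappa=k(C)$. From now on $u$ and $u'$ again denote the functions obtained by setting $z=1$, so $L\kappa=L(u')$.

On $Y_L$ the locus $z=0$ consists of two disjoint conjugate sections $H_+$ and $H_-$. We label them so that
\begin{equation}\label{eq:divu}
\divv u=H_+-H_-+\sum_eD_e-\frac n2C,
\end{equation}
where $D_e$ now denotes the closure. The section $H_+$ meets $C$ and each $D_e$ once, so $H_+^2=-n/2$. The group $G_L$ permutes the $n$ curves $D_e$ transitively. Hence \eqref{eq:divu} also gives
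\begin{equation}\label{eq:cong}
W\cdot H_+\equiv W\cdot H_-\pmod{n/2}\qquad\text{for every divisor $W$ on $Y_L$.}
\end{equation}

\begin{lemma}\label{lem:res}
The residue of $\calA$ along $C$ is $(\Delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:overL} and \eqref{eq:divu}, the residue becomes $-\frac n2\psi=(\Delta)$ over $L\kappa$. So it is $(\Delta)$ or $(a\Delta)$. By Lemma \ref{lem:split}, it vanishes after extending constants to $K^{\langle gh\rangle}$. This excludes $(a\Delta)$.
\end{proof}

\subsection{Non-cyclicity}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}(1) and (2)]
By hypothesis and Lemma \ref{lem:symbol}, the class $(-1,\Delta)$ is neither $0$ nor $(a,c)$. In particular $\sqrt{-1}\notin k$. The kernel of $\Br k\to\Br\kappa$ is generated by $(a,c)$, by Witt's theorem. Therefore
\begin{equation}\label{eq:nonzero}
(-1,\Delta)\ne0\quad\text{in }\Br\kappa.
\end{equation}

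Suppose that $\calA=(\Phi,f)$. Replace $\calA$, $\Phi$ and $\psi$ by a common odd multiple, so that $\Phi$ has $2$-power order. Then $\psi$ has order $m$, and $\frac m2\psi=(\Delta)$ over $L$. The residue along $C$ is still $(\Delta)$. In the situation of (1) we also have $m\Phi=0$.

Identify the completion of $k(X)$ along $C$ with $\kappa((\pi))$. Since $\sqrt{-1}\notin\kappa$, we can write $\Phi=\Phi_0+\eta\cdot(\pi)$ there, with $\Phi_0$ a character of $\kappa$ of $2$-power order and $\eta\in\{0,1\}$. Principal units are divisible, so we may replace $f$ by $f_0\pi^j$ with $f_0\in\kappa^\times$. Then
\[
\calA=(\Phi_0,f_0)+\bigl(j\Phi_0+\eta\cdot((-1)^jf_0),\ \pi\bigr).
\]
Comparing with Lemmas \ref{lem:res} and \ref{lem:overL}, we obtain
\begin{align}
j\Phi_0+\eta\cdot((-1)^jf_0)&=(\Delta)&&\text{over }\kappa,\label{eq:one}\\
(\Phi_0,f_0)&=\beta+(\psi,u')&&\text{over }L(u').\label{eq:two}
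\end{align}
The right side of \eqref{eq:two} has residue $\psi$ at $u'=0$. So $m$ divides the order of $\Phi_0$. If $\eta=0$, then \eqref{eq:one} puts $\kappa(\sqrt\Delta)$ in a cyclic quartic extension of $\kappa$, contrary to \eqref{eq:nonzero}. Thus $\eta=1$, and $\Phi$ ramifies along $C$.
\medskip

\noindent\textbf{Case (A): $\mu_m\not\subset L$.}
Over $L((u'))$, write $\Phi_0=\Phi_1+\Phi_2$, where $\Phi_1$ is a character of $L$ and $\frac m2\Phi_2=0$. Equation \eqref{eq:one} gives $2j\Phi_0=0$, so $m/2$ divides $j$. Hence $j\Phi_0$ is unramified at $u'=0$. By \eqref{eq:one} again, the order of $f_0$ at $u'=0$ is even, say $2o$.

Multiply \eqref{eq:two} by $m/2$ and take residues at $u'=0$. This gives
\[
mo\,\Phi_1=\tfrac m2\psi=(\Delta)\ne0\qquad\text{over }L.
\]
So $o\Phi_1$ defines a cyclic extension of $L$ of degree $2m$ containing $L(\sqrt\Delta)$. This proves (2). If $m\Phi=0$, then $m\Phi_1=0$, which is a contradiction. This proves (1) in Case (A).
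\medskip

\noindent\textbf{Case (B): $\mu_m\subset L$ and $m\Phi=0$.}
We first prove the following claim:
\begin{equation}\label{eq:claim}
\text{if $\Phi$ ramifies along a prime divisor $W\ne C_L$ of $Y_L$, then $W\cdot H_+$ is even.}
\end{equation}
This is clear for $W=H_\pm$, since $H_+^2=-n/2$ and $H_-\cdot H_+=0$.

Any other $W$ meets $X_L$. The extension of $L(X)$ defined by $\Phi$ splits $\calA$, and its residue degree at a place above $W$ divides $m/2$. The class $\calA$ vanishes on the valuation ring of that place, and hence on its residue field. Therefore $\calB=\frac m2\calA_L$ restricts to zero in $\Br L(W)$.

The class $\calB=\frac m2\beta+(\Delta,u)$ is unramified on $X_L$, and also along $C_L$ because $n/2$ is even. Its residue along $H_+$ is $(\Delta)$. Let $q$ be a closed point of the normalization of $W$ lying over $H_+$, and let $\varpi$ be a local equation of $H_+$ at the image of $q$. By purity, $\calB-(\Delta,\varpi)$ extends over the local ring of $Y_L$ there. So the residue of $\calB|_{L(W)}$ at $q$ is $\ord_q(\varpi)\cdot(\Delta)$.

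This residue vanishes. Thus $\ord_q(\varpi)$ is even or $\sqrt\Delta\in L(q)$. In either case $\ord_q(\varpi)[L(q):L]$ is even. Summing over $q$ proves \eqref{eq:claim}.

Now $L=k(\sqrt{-1})$. Conjugation acts on $\mu_m$ by an exponent $\omega$ with $\omega^2\equiv1\pmod m$ and $\omega\equiv-1\pmod4$. So either $\omega\equiv-1\pmod m$, or $m\ge8$ and $\omega\equiv m/2-1\pmod m$.

Over $L(X)$, the character $\Phi$ is the Kummer character of an $m$th root of some function $\xi$. Since $\Phi$ is defined over $k(X)$, we have $\bar\xi\equiv\xi^\omega$ modulo $m$th powers. The Galois invariant divisor of $\xi\bar\xi$ is therefore divisible by $m/2$. Write
\[
\divv(\xi\bar\xi)=\frac m2\sum_Zn_ZZ_L,
\]
where $Z$ runs over the prime divisors of $Y$. Intersecting with $H_+$ gives
\begin{equation}\label{eq:sum}
\sum_Zn_Z\,(Z_L\cdot H_+)=0.
\end{equation}
We compute the terms modulo $4$.

Suppose that $Z_L$ is prime, and put $o=\ord_{Z_L}\xi=\ord_{Z_L}\bar\xi$. Then $(\omega-1)o\equiv0\pmod m$, so $m/2$ divides $o$. Also $n_Z=4o/m$. Thus $n_Z\equiv2\pmod4$ if $\Phi$ ramifies along $Z$, and $n_Z\equiv0\pmod4$ otherwise. The divisor $C$ contributes $2$ modulo $4$. By \eqref{eq:claim}, all other such $Z$ contribute $0$.

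Suppose instead that $Z_L=W+\bar W$. Then $Z_L\cdot H_+=W\cdot H_++W\cdot H_-$, which is even by \eqref{eq:cong}. So the contribution is $0$ modulo $4$ if $n_Z$ is even. If $n_Z$ is odd, then
\[
(1+\omega)\ord_W\xi\equiv m/2\pmod m.
\]
This forces $m\ge8$ and $\ord_W\xi$ odd. Hence $\Phi$ ramifies along $W$, and $W\cdot H_+$ is even by \eqref{eq:claim}. Since now $4$ divides $n/2$, congruence \eqref{eq:cong} gives $Z_L\cdot H_+\equiv2\,W\cdot H_+\equiv0\pmod4$.

The left side of \eqref{eq:sum} is therefore $2$ modulo $4$. This contradiction completes the proof.
\end{proof}

\subsection{Cyclic Generators in Degree Four}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}(3)]
Let $x_0=(u_0,t_0)\in X(k)$, and let $\calA$ be a generator with $\calA(x_0)=0$. Number the roots $e_1,\dots,e_4$ so that $g=(1234)$ and $gh=(14)(23)$. Let $k_1=k(\sqrt\Delta)$, and denote conjugation in $k_1/k$ by a prime. Put
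\[
v=\frac u{u_0},\qquad\vartheta_j=\frac1{t_0-e_j},\qquad T_j=1+(t-t_0)\vartheta_j=\frac{t-e_j}{t_0-e_j},
\]
so that $v\bar v=T_1T_2T_3T_4$.

Let $\alpha_1=\vartheta_1-\vartheta_3$ and $\alpha_2=\vartheta_2-\vartheta_4$. The element $(24)$ fixes $\alpha_1\neq0$ and negates $\alpha_2$, so $\alpha_1\ne\pm\alpha_2$. The difference $\alpha_1-\alpha_2$ is fixed by $gh$ and negated by $g^2$. In Lemma \ref{lem:symbol} we may thus take $\epsilon=(\alpha_1-\alpha_2)^2$. Then
\[
\epsilon\epsilon'\in a\Delta k^{\times2},\qquad\epsilon-\epsilon'=-4\rho,\qquad\text{where }\rho=\alpha_1\alpha_2\in k^\times\sqrt\Delta.
\]

We first compute $\calA$ over $k_1$. Consider the function
\[
\lambda=v+\bar v+T_1T_2+T_3T_4\in k_1[X].
\]
Its divisor on $X_K$ is the sum of the two curves on which $(v,\bar v)$ equals $(-T_1T_2,-T_3T_4)$ or $(-T_3T_4,-T_1T_2)$. Each is stable under $gh$, and $g^2$ exchanges them. So $\divv\lambda$ is a norm from $k_1(\sqrt\epsilon)$, and $(\epsilon,\lambda)\in\Br X_{k_1}$.

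This class is not constant, because $\lambda$ has a simple pole along $H_+$ and $\epsilon$ is not a square in $Lk_1$. It vanishes at $x_0$, where $\lambda=4$. The class $\calA_{k_1}$ is not constant either, since $\psi$ is nontrivial on $\Gal(K/Lk_1)$. Over $k_1$ the polynomial $P$ is irreducible, with biquadratic root field $K\supset Lk_1$. Corollary \ref{cor:quartic} gives $\Br X_{k_1}/\Br_0X_{k_1}\cong\Z/2\Z$. Hence
\[
\calA_{k_1}=(\epsilon,\lambda).
\]

By hypothesis $(a,\Delta)=0$, so there is $\nu\in k_1$ with $\nu\nu'\in ak^{\times2}$. As $a$ is not a square, $\nu\notin k$. Scale $\nu$ by an element of $k^\times$ so that $\nu-\nu'=\rho$. Since
\[
\lambda-\lambda'=(T_1-T_3)(T_2-T_4)=(t-t_0)^2\rho,
\]
the nonconstant function $\zeta=\nu-\lambda/(t-t_0)^2$ lies in $k(X)$. Put $f=\lambda/(\nu(t-t_0)^2)$, so that $1-f=\zeta/\nu$. The relation $(1-f,f)=0$ gives
\begin{equation}\label{eq:decomp}
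\calA_{k_1}=(\epsilon\nu\zeta,f)+(\epsilon,\nu).
\end{equation}

We show that $(\epsilon,\nu)$ comes from $\Br k$. In $k_1$, both $\epsilon'/\epsilon$ and $\nu'/\nu$ equal $a$ modulo squares. Therefore
\[
(\epsilon',\nu')-(\epsilon,\nu)=(a,-\epsilon\nu).
\]
The relation $(z,1-z)=0$, for $z=\nu'/\nu$ and for $z=\epsilon'/\epsilon$, gives $(a,\nu\rho)=0$ and $(a,-\epsilon\rho)=0$. Adding these shows that $(\epsilon,\nu)$ is Galois invariant. Since $H^3(k_1/k,k_1^\times)\cong H^1(k_1/k,k_1^\times)=0$, it is the restriction of some $\beta_0\in\Br k$.

By \eqref{eq:decomp}, the generator $\calA-\beta_0$ is split by $k_1(X)(\sqrt{\epsilon\nu\zeta})$. The norm of $\epsilon\nu\zeta$ to $k(X)$ is $\Delta$ times a square. This field is therefore cyclic of degree $4$ over $k(X)$.
\end{proof}

\begin{remark}\label{rmk:odd}
Consider the dihedral case with $4\nmid n$ and $X(k)\ne\emptyset$. The division algebra of Theorem \ref{thm:index} is then a tensor product of an algebra of degree at most $2$ and an algebra of odd degree $n'$. By Lemma \ref{lem:split}, the latter is split by a dihedral extension of degree $2n'$.

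Such an algebra is cyclic if $\mu_{n'}\subset k$, by Rowen and Saltman \cite{RS82}. Algebras of degree $3$ are cyclic by Wedderburn's theorem, and dihedral algebras of degree $5$ are cyclic by Matzri \cite{Mat08}. So a cyclic generator of degree $n$ exists if $\mu_{n'}\subset k$ or if $n$ divides $30$. We do not decide the remaining cases, nor do we prove a converse to Theorem \ref{thm:cyclic}(1) for $n>4$.
\end{remark}

\section{Examples}\label{sec:examples}

We use the standard facts on ring class fields of imaginary quadratic fields $L$ from \cite[\S\S7--9]{Cox}. In particular, these fields are $L$-dihedral. For a prime $q\equiv3\pmod4$, the group
\[
\Pic\Z[qi]\cong\F_{q^2}^\times/\F_q^\times\langle i\rangle
\]
is cyclic of order $(q+1)/2$, and its class field is ramified over $\Q(i)$ only at $q$.

\subsection{Groups and Algebras}

\begin{example}\label{ex:all}
Let $B$ be an abelian group of order $n$. The ring class fields of $\Z[qi]$, for primes $q\equiv-1\pmod{4n}$, are linearly disjoint over $L=\Q(i)$. A suitable compositum of their subfields is an $L$-dihedral field $M$ with $\Gal(M/L)\cong B$. Let $P$ define the fixed field of a reflection in $M$. Then $P$ is irreducible of degree $n$ and $\Omega=M$. So $x^2+y^2=P(t)$ has $\Br X/\Br_0X\cong B$.
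\end{example}

\begin{example}\label{ex:never}
The surface
\[
x^2+6y^2=t^4+10t^2-5
\]
has the integral point $(0,1,1)$. It is in the dihedral case, with $\Delta\equiv-5$ modulo squares, and $-5$ is not a norm from $L=\Q(\sqrt{-6})$. The prime $5$ splits in $L$ and ramifies in $L(\sqrt{-5})$. A cyclic extension of $L$ of degree $8$ containing $\sqrt{-5}$ would be totally ramified above $5$, which is impossible since $8\nmid5-1$. By Theorem \ref{thm:cyclic}(2), no generator is split by any cyclic extension of $\Q(X)$.

The same happens for every $n$ divisible by $4$. Take $L=\Q(\sqrt{-7})$ and a prime $p\equiv1\pmod{7n}$ with $p\not\equiv1\pmod{2m}$. The ring class field of conductor $p$ is cyclic of degree $p-1$ over $L$, and is totally ramified above $p$. Let $K$ be its subfield of degree $n$ over $L$, let $P$ define $K\cap\R$, and let $c=1$. Complex conjugation fixes exactly two roots, so $\Delta<0$ and $\Delta$ is not a norm. The argument above applies with $p$ in place of $5$.
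\end{example}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Part (1) follows from Theorem \ref{thm:cyclic} and Lemma \ref{lem:symbol}.

In part (2) we are in the dihedral case, with $L=\Q(i)$, $c=-1$ and $\Delta=-256b^3$. Thus $\Delta$ is not a norm. If $b$ is not a sum of two squares, then $c\Delta$ is not a norm either, and Theorem \ref{thm:cyclic}(1) applies.

Suppose that $b=u_0\bar u_0$, and put $v=u/u_0$ and $\gamma=1+v$. The equation of $X$ becomes
\[
\gamma+\bar\gamma-\gamma\bar\gamma=t^4/b.
\]
On the norm one torus of $\Q(i)/\Q$, the fourth power map has constant kernel $\Z/4\Z$. It is thus a $\Z/4\Z$-torsor, trivial over the identity. Let $\Phi$ be its pullback by $-\gamma/\bar\gamma$, and let $f=b(\gamma+\bar\gamma)/t^4$.

We check that $(\Phi,f)$ is unramified along each prime divisor $Z$ of $X$. If $\gamma\bar\gamma$ vanishes on $Z$, then $t$ does not vanish identically on $Z$, and $f|_Z=1$. So the class vanishes over the completion. Otherwise $\Phi$ is unramified along $Z$, and the residue is $\ord_Z(f)\,\Phi|_Z$. If $\gamma+\bar\gamma$ vanishes on $Z$, then $\Phi|_Z=0$. If not, then $4$ divides $\ord_Z(f)$. Hence $(\Phi,f)\in\Br X$.

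Along $H_-$, the function $v$ has a simple pole and $\bar v$ vanishes. In the completion there, the class is, up to sign, the quartic symbol $(-v,bv)_4=(-v,b)_4$. Its residue has order $4$, because $b$ is not a square in $\Q(i)$. So $(\Phi,f)$ is a generator.
\end{proof}

\subsection{The Integral Brauer--Manin Obstruction}
The norm one torus of $L/k$ acts on $X$ by $\tau\cdot(u,t)=(\tau u,t)$. The next lemma makes explicit a general property of torus actions \cite[\S6]{San81}, which is also used in \cite{CWX18}.

\begin{lemma}\label{lem:torus}
Let $\calA\in\Br X$, let $k'/k$ be any field extension, and let $x_1=(u_1,t_1)\in X(k')$ with $P(t_1)\ne0$. For $\gamma\in(L\otimes_kk')^\times$,
\[
\calA\bigl((\gamma/\bar\gamma)\cdot x_1\bigr)=\calA(x_1)+\cores_{L\otimes k'/k'}(\psi_\calA,\gamma).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ vary. The difference of the two sides is a Brauer class on $\{\gamma\bar\gamma\ne0\}\subset\A^2_{k'}$. By Lemma \ref{lem:overL}, it vanishes after adjoining $\sqrt a$. The function field of each component of $\{\gamma\bar\gamma=0\}$ contains $\sqrt a$, so the class has no residues on $\A^2_{k'}$. It is therefore constant, and it vanishes at $\gamma=1$.
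\end{proof}

Below we regard characters of $L$ as characters of its id\`ele class group. Local evaluation maps are locally constant, so it suffices to consider local points with $P(t)\neq0$.

\begin{proof}[Proof of Proposition \ref{prop:arith}(1)]
Let $M/\Q(i)$ be the abelian extension defined by the characters $\psi_\calA$. Lemma \ref{lem:overL} identifies $\Br X/\Br_0X$ with the dual of $\Gal(M/\Q(i))$. Pairing with an integral adelic point $\mathbf x$ is thus evaluation at some $\sigma\in\Gal(M/\Q(i))$.

Since $\Q(i)$ has class number one, some unit id\`ele $\gamma$ has Artin symbol $\sigma^{-1}$. The point $(\gamma/\bar\gamma)\cdot\mathbf x$ is again integral. By Lemma \ref{lem:torus}, it is orthogonal to $\Br X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arith}(2)]
Choose a prime $q\equiv-1\pmod{4n}$, and put $a=-q^2$ and $\calO=\Z[qi]$. Let $\psi'$ be a character of $\Pic\calO$ of order $2n$. As an id\`ele class character, it is trivial on the id\`eles of $\Q$ and on the units of each $\calO_p=\calO\otimes\Z_p$. Let $K/L$ be the extension defined by $\psi=2\psi'$.

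Let $E\subset K$ be the fixed field of a reflection. For even $n$, choose a reflection that is not conjugate to complex conjugation. Then $E$ has at most one real place. Choose an algebraic integer $\theta$ that generates $E$ and is a square in $E$, and set
\[
F_0(t)=N_{E/\Q}(1+\theta t),\qquad\calX_0\colon\ x^2+q^2y^2=F_0(t).
\]
This surface is in the dihedral case. Let $\calA$ be the generator with $\psi_\calA=\psi$ that vanishes at $(u,t)=(1,0)$. The polynomial $F_0$ has at most one real root, so $X_0(\R)$ is connected and unbounded. In particular, $\calA$ vanishes on $X_0(\R)$.

We have $\psi(\gamma)=\psi'(\gamma/\bar\gamma)$ for every id\`ele $\gamma$. For $\tau\in L\otimes\Q_p$ of norm $1$, Lemma \ref{lem:torus} and Hilbert's Theorem 90 therefore give
\begin{equation}\label{eq:tau}
\inv_p\calA(\tau\cdot x_p)=\inv_p\calA(x_p)+\psi'(\tau).
\end{equation}

For all but finitely many $p$, the class $\calA$ vanishes on $\calX_0(\Z_p)$. Let $p$ be one of the remaining primes, and let $t\in\Z_p$ be close to $0$. Then $F_0(t)=z^2$ for a unit $z\in\Z_p$ close to $1$, and $\calA(z,t)=0$. Every integral point above $t$ is $\tau\cdot(z,t)$ with $\tau\in\calO_p^\times$, so $\calA$ vanishes there by \eqref{eq:tau}. Thus there is an integer $N\ge1$ such that, for all $p$, the class $\calA$ vanishes at every point of $\calX_0(\Z_p)$ with $t\in N\Z_p$.

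By Chebotarev's theorem, choose a prime $p_0=\varpi\bar\varpi$ split in $\Z[i]$ such that $\psi'$ takes the value $1/\ell$ on the ideal $(\varpi)$. The quadratic character $n\psi'$ is then trivial on $(\varpi)$. This character is the Legendre symbol of the norm modulo $q$, so $p_0$ is a square in $\Z_q$. Define
\[
\calX\colon\ x^2+q^2y^2=p_0F_0(Nt),
\]
and identify $X$ with $X_0$ by $(u,t)\mapsto(u/\varpi,Nt)$. Put $\pi_q=\sqrt{p_0}\in\Z_q$, and $\pi_p=\varpi$ for $p\ne q$. Then $(\pi_p,0)\in\calX(\Z_p)$ for every $p$.

Let $\mathbf x=(u_p,t_p)$ be an integral adelic point of $\calX$. One of $\varpi,\bar\varpi$ divides $u_{p_0}$, and we now take $\pi_{p_0}$ to be that element. For every $p$, the point $(u_p/\pi_p,Nt_p)$ lies in $\calX_0(\Z_p)$, so $\calA$ vanishes on it. Apply \eqref{eq:tau} with $\tau=\pi_p/\varpi$ and sum over $p$. Since $\psi'$ is trivial on $L^\times$, we get
\[
\langle\calA,\mathbf x\rangle=\psi'\bigl((\pi_p)_p\bigr)=\pm\frac1\ell.
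\]
Hence every generator obstructs integral points, while $\ell\calA$ is orthogonal to every $\mathbf x$.

Finally, let $\ell=2$. The leading coefficient $c=p_0N^nN_{E/\Q}(\theta)$ is a norm from $\Q(i)$. The quadratic subextension of $K/\Q(i)$ is $\Q(i,\sqrt q)$, so $\Delta\equiv\pm q$ modulo squares. As $q\equiv3\pmod4$, neither $\Delta$ nor $c\Delta$ is a norm. Theorem \ref{thm:cyclic}(1) shows that no generator is cyclic of degree $n$.
\end{proof}

\begin{thebibliography}{CTSSD87}

\bibitem[Alb38]{Alb38} A. A. Albert, \emph{Non-cyclic algebras with pure maximal subfields}, Bull. Amer. Math. Soc. \textbf{44} (1938), 576--579.

\bibitem[Ber17]{Ber17} J. Berg, \emph{Obstructions to integral points on affine Ch\^atelet surfaces}, arXiv:1710.07969.

\bibitem[Bru95]{Bru95} E. Brussel, \emph{Noncrossed products and nonabelian crossed products over $\Q(t)$ and $\Q((t))$}, Amer. J. Math. \textbf{117} (1995), 377--393.

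\bibitem[CWX18]{CWX18} Y. Cao, D. Wei and F. Xu, \emph{Strong approximation for a family of norm varieties}, arXiv:1803.11003.

\bibitem[CTH16]{CTH16} J.-L. Colliot-Th\'el\`ene and D. Harari, \emph{Approximation forte en famille}, J. reine angew. Math. \textbf{710} (2016), 173--198.

\bibitem[CTSSD87]{CTSSD87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces, I and II}, J. reine angew. Math. \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTX09]{CTX09} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[Cox89]{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

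\bibitem[GS17]{GS17} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem[KT04]{KT04} A. Kresch and Yu. Tschinkel, \emph{On the arithmetic of del Pezzo surfaces of degree $2$}, Proc. London Math. Soc. \textbf{89} (2004), 545--569.

\bibitem[KT08]{KT08} A. Kresch and Yu. Tschinkel, \emph{Effectivity of Brauer--Manin obstructions}, Adv. Math. \textbf{218} (2008), 1--27.

\bibitem[Man71]{Man71} Yu. I. Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 1971, 401--411.

\bibitem[Mat08]{Mat08} E. Matzri, \emph{All dihedral division algebras of degree five are cyclic}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1925--1931.

\bibitem[Mit18]{Mit18} V. Mitankin, \emph{Integral points on generalised affine Ch\^atelet surfaces}, arXiv:1802.10012.

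\bibitem[RS82]{RS82} L. H. Rowen and D. J. Saltman, \emph{Dihedral algebras are cyclic}, Proc. Amer. Math. Soc. \textbf{84} (1982), 162--164.

\bibitem[San81]{San81} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981), 12--80.

\end{thebibliography}

\end{document}
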